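\documentclass{article}
\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\occ}{\mathrm{occ}}
\newcommand{\lab}{\mathrm{lab}}
\newcommand{\lcp}{\mathrm{lcp}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}~}
\def\dd{\mathinner{.\,.}}

\title{Linear-Space Indexes for Uncertain Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{uncertain string} of length $n$ specifies a probability distribution on letters at each of its positions. Given a threshold $\frac1z$, a pattern occurs wherever its probability is at least $\frac1z$. The best known indexes for arbitrary patterns take $\cO(nz)$ words, about $z$ times more than the string itself. Substantially smaller indexes have been obtained only for long patterns, with guarantees that hold in expectation. We show that the factor $z$ can be removed altogether. Over a constant alphabet, we give an index of $\cO(n)$ words that reports the $\occ$ occurrences of \emph{any} pattern of length $m$ in $\cO(m)+\tO(z^3+z^2\occ)$ \emph{worst-case} time, where $\tO$ hides polylogarithmic factors. A randomized algorithm builds it in $\tO(nz)$ time and $\cO(n)$ working space. More generally, for every $\tau\ge1$ we obtain size $\cO(n+nz/\tau)$ and query time $\cO(m)+\tO(\tau^3+\tau^2\occ)$. The result extends to all alphabets and to acyclic graphs with probabilities on their edges. We also show that a lower bound $\ell$ on the pattern length saves a further factor $\ell$, and that a single linear-size index can serve thresholds chosen at query time.
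\end{abstract}

\section{Introduction}

Large collections of sequences are searched through indexes. In \emph{text indexing}, a string of length $n$ is preprocessed so that the occurrences of a query pattern can be listed without scanning the string. An index is judged by its size, its query time, and the time and space needed to build it. For ordinary strings, the suffix tree and the suffix array have linear size and answer queries in time that is almost independent of $n$~\cite{Gusfield,MM}.

Many sequences, however, are not known exactly. A sensor reading may be noisy, and a position of a genome may carry different letters in different individuals. For such data it has not been known whether linear size and fast queries can be had together. We show that they can.

\subsection{Our Data Model and Motivation}

An \emph{uncertain string}, or \emph{weighted string}, $X$ of length $n$ assigns a probability $p_i(\alpha)$ to every letter $\alpha$ at every position $i$. The probability of a pattern $P[1\dd m]$ at position $i$ is $\prod_{j=1}^m p_{i+j-1}(P[j])$. In this introduction the alphabet has constant size.

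\head{Weighted Indexing.}The task is to preprocess $X$ and a threshold $\frac1z\in(0,1]$ so that, given $P$, we can report the $\occ$ positions at which $P$ has probability at least $\frac1z$.

\head{State of the Art.}The weighted suffix tree of Barton et al.~\cite{BKPR,BKLPR} has size $\cO(nz)$ and query time $\cO(m+\occ)$. Gabory, Liu, Loukides, Pissis, and Zuba~\cite{GLLPZ} identified this size as the obstacle to using it on large data and asked for trade-offs between space and query time. For patterns of length at least $\ell$, they obtained expected size $\cO(n+\frac{nz}{\ell}\log z)$. Their size bound depends on the density of minimizers in random strings, and their query bound is an average over uniformly random patterns. With linear space, one can always scan $X$ in $\cO(n\log z)$ time per query~\cite{KPR}.

\head{Our Motivation.}The input occupies $\cO(n)$ words whatever $z$ is. \emph{Can an index of $\cO(n)$ words answer every query in time that depends only polylogarithmically on $n$ and polynomially on $z$?} To our knowledge, no such query time was known for arbitrary patterns even with $\cO(nz^{0.99})$ words.

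A natural attempt uses the fact that an occurrence has at most $\log_2 z$ mismatches with the most likely string~\cite{KPR}. This does not suffice. The linear-space index for $k$ mismatches in~\cite{BBM} has a term $\binom{\log n}{k}^4$ in its query time, which for $k=\log_2 z$ is not bounded by a fixed polynomial in $z$ and $\log n$. Moreover, a pattern with no occurrence in $X$ may be within $k$ mismatches of the most likely string at $\Omega(n)$ positions.

\subsection{Our Techniques and Results}

We answer the question affirmatively, and make three contributions.

\begin{enumerate}
\item For every $\tau\ge1$, there is an index of $\cO(n+nz/\tau)$ words with worst-case query time $\cO(m)+\tO(\tau^3+\tau^2\occ)$ (Theorem~\ref{thm:main}). It counts occurrences in $\cO(m)+\tO(\tau^3)$ time. The choice $\tau=z$ gives \emph{linear size}. Nothing is assumed about $X$ or $P$. The theorem also covers acyclic graphs with probabilities on their edges, which can express correlations between positions and variants of different lengths.

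\item This index can be built in $\tO(nz)$ expected time, in working space proportional to its size (Theorem~\ref{thm:build}). In particular, the linear-size index is built in linear space.

\item For patterns of length at least $\ell$, the size drops to $\cO(n+\frac{nz}{\ell\tau})$, with query time $\tO(m+\ell\tau^3+\tau^2\occ_{2z})$ (Theorem~\ref{thm:long}). The output is still exact, but the time depends on the number $\occ_{2z}$ of occurrences for threshold $\frac1{2z}$. As a consequence, one index of $\cO(n)$ words serves all patterns and all $z\le n$, with $z$ given in the query, in $\tO(m+z^3/m^2+(1+z^2/m^2)\occ_{4z})$ time (Corollary~\ref{cor:all}).
\end{enumerate}

We keep a small sample of a sorted list of $\tO(nz)$ strings and recover the other entries on demand by \emph{function inversion}~\cite{Hellman,FN}. Replacing stored lists by function inversion is an existing idea. The closest precedent is the mismatch index of Bibbens, Borevitz, and McCauley~\cite{BBM}. To use it here, we need a list whose entries can be computed from short addresses, and in which the answers to a query form a few ranges with no false positives and no repetitions. The family of strings behind the weighted suffix tree is produced by a sweep over all of $X$, and it comes with no such access unless it is stored. Our main step is to construct a suitable list. We obtain the addresses from arithmetic coding, and we make the ranges exact by assigning to each string the interval of pattern lengths for which it is responsible.

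\subsection{Paper Organization}

Section~\ref{sec:prel} fixes the model and the basic tools. Section~\ref{sec:index} describes the index, and Section~\ref{sec:build} constructs it in small space. Section~\ref{sec:long} treats long patterns and thresholds given at query time. Section~\ref{sec:related} reviews related work, and Section~\ref{sec:disc} discusses limitations and open problems.

\section{Preliminaries and Problem Definition}\label{sec:prel}

\noindent{\bf Model.}~Let $R$ be the size of the input. We use the word RAM with word size $w=\Theta(\log(Rz))$, and $\tO$ hides factors polynomial in $w$. ``With high probability'' means with probability at least $1-(Rz)^{-c}$ for any desired constant $c$. Logarithms are binary, and letters are integers of $\cO(1)$ words. We write $\lcp(U,V)$ for the length of the longest common prefix of $U$ and $V$.

As in~\cite{KPR}, the probabilities and the threshold are given by their logarithms, which are fixed-point numbers of $\cO(1)$ words. Products and comparisons are therefore exact. Where probabilities must be added we use approximations: given $x\ge0$, the value $2^{-x}$ can be computed to $\cO(w)$ binary places in $\tO(1)$ time.

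\head{Weighted Graphs.}It costs nothing to work in the following generality.

\begin{definition}
A \emph{weighted graph} is a directed acyclic multigraph in which every edge $e$ carries a letter and a probability $p(e)>0$, and the probabilities of the edges leaving any node sum to at most $1$. It has $n$ nodes, and its \emph{size} $R$ is the number of nodes plus the number of edges.
\end{definition}

A path $\pi$ consists of a start node and a sequence of $|\pi|\ge0$ consecutive edges. Its label $\lab(\pi)$ is the concatenation of their letters, and $p(\pi)$ is the product of their probabilities. The path is \emph{solid} if $p(\pi)\ge\frac1z$.

A weighted string of length $n$ is the weighted graph on nodes $0,\ldots,n$ with an edge from $i-1$ to $i$ for every letter of positive probability at position $i$. (The one extra node does not affect any bound.) Over a constant alphabet, $R=\cO(n)$.

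\head{Problem Definition.}An \emph{occurrence} of $P$ is a solid path labeled $P$. Given a weighted graph and $z$, we want an index that reports or counts the occurrences of a query pattern. In a weighted string an occurrence is determined by its start node, so this is exactly Weighted Indexing. We write $\occ_y$ for the number of occurrences under threshold $\frac1y$, and $\occ=\occ_z$.

\head{Heavy Paths.}We store the edges leaving each node in an array, with a most probable edge first. That edge is \emph{heavy} and the others are \emph{light}. A light edge has probability at most $\frac12$, so a solid path has at most $\log z$ light edges; for strings this observation appears in~\cite{KPR}. Let $H_v$ be the label of the path that follows heavy edges from $v$ to a sink. Let $\pi^{+t}$ denote $\pi$ followed by $t$ heavy edges.

\begin{lemma}\label{lem:heavy}
In $\tO(R)$ time and $\cO(R)$ space we can build a structure of $\cO(n)$ words that computes in $\tO(1)$ time: (a) the end node and the probability of the path of $t$ heavy edges from $v$; and (b) $\lcp(H_u,H_v)$.
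\end{lemma}

\begin{proof}
The heavy edges form a forest directed towards its roots. For (a), we use level ancestor queries~\cite{BF} and store the log-probability of the path from each node to its root.

For (b), we use prefix doubling~\cite{MM}. After round $k$, the nodes are sorted by the first $2^k$ letters of their strings $H_v$, and a range minimum structure holds the $\lcp$ values of neighbors, capped at $2^k$. The next $2^k$ letters of $H_v$ are the first $2^k$ letters of $H_{v'}$, where $v'$ is the $2^k$-th ancestor of $v$, if it exists. So each round is computed from the previous one in $\tO(n)$ time, and older rounds are discarded. After $\lceil\log n\rceil$ rounds, a range minimum query answers (b).
\end{proof}

We represent a solid path by its start node, its length, and its light edges with their positions. It splits into $\cO(1+\log z)$ pieces, each a light edge or a run of heavy edges. Working piece by piece, Lemma~\ref{lem:heavy} gives in $\tO(1)$ time any node, letter, or prefix probability of the path, as well as the $\lcp$ and the lexicographic order of two labels. By binary search, it also gives the largest $t$ for which $\pi^{+t}$ exists and is solid.

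\begin{lemma}\label{lem:compare}
Let $P$ be a pattern of length $m$. For $t$ solid paths $\pi$ given one at a time, we can compute $\lcp(P,\lab(\pi))$ and the lexicographic order of $P$ and $\lab(\pi)$ in $\cO(m)+\tO(t)$ total time.
\end{lemma}

\begin{proof}
We keep the path $\pi^\circ$ with the largest value $\lambda=\lcp(P,\lab(\pi^\circ))$ seen so far, starting with an empty path. Given $\pi$, we compute $\lambda'=\lcp(\lab(\pi),\lab(\pi^\circ))$. If $\lambda'<\lambda$, the answer is $\lambda'$. Otherwise the first $\lambda$ letters of $\lab(\pi)$ match $P$. We jump to position $\lambda$ of $\pi$, continue the comparison in $\cO(1)$ time per letter, and make $\pi$ the new $\pi^\circ$. Every successful comparison increases $\lambda$, which never exceeds $m$. The letters following the common prefix determine the order.
\end{proof}

\section{The New Index: An Implicit Weighted Suffix Array}\label{sec:index}

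\noindent{\bf Main Idea.}~We charge each solid path to a single maximal solid path (Lemma~\ref{lem:span}). We then give every maximal path an address from which it can be recomputed in $\tO(1)$ time (Lemma~\ref{lem:address}). This defines a sorted list with $\tO(nz)$ addresses, in which the occurrences of any pattern form $\cO(\log n)$ ranges (Lemma~\ref{lem:ranges}). We cut the list into buckets of $\tO(\tau)$ entries and store only the bucket boundaries. The bucket of an address is found by binary search, so listing a bucket amounts to inverting an easily computed function (Lemmas~\ref{lem:invert} and~\ref{lem:list}).

\head{Maximal Paths.}A solid path is \emph{maximal} if no edge can be appended to it without losing solidity. It suffices to test the heavy edge. The \emph{span} of a maximal path $\pi$ is the integer interval $[b,|\pi|]$, where $b$ is the position of the last light edge of $\pi$, or $b=0$ if there is none.

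\begin{lemma}\label{lem:span}
For every $m\ge0$, taking the prefix of length $m$ is a bijection from the maximal paths whose span contains $m$ to the solid paths of length $m$.
\end{lemma}

\begin{proof}
Prefixes of solid paths are solid. Let $\rho$ be a solid path of length $m$. A maximal path has prefix $\rho$ and has $m$ in its span if and only if it equals $\rho^{+t}$ for some $t\ge0$. Exactly one path of this form is maximal, namely the longest solid one.
\end{proof}

\head{Addressing the Maximal Paths.}For an edge $e$, let $\gamma(e)$ be the total probability of the edges before $e$ in the array of its start node. Thus $\gamma(e)=0$ if $e$ is heavy. We store $\gamma(e)$ with $e$, to $\cO(w)$ binary places; this takes $\tO(R)$ time in total. As in arithmetic coding~\cite{WNC}, a path $\pi=e_1\cdots e_k$ receives the interval
\[
I(\pi)=\bigl[a(\pi),\,a(\pi)+p(\pi)\bigr)\subseteq[0,1),\qquad\text{where}\quad a(\pi)=\sum_{i=1}^k p(e_1\cdots e_{i-1})\,\gamma(e_i).
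\]
For a fixed $\pi$, the intervals $I(\pi e)$ are disjoint subintervals of $I(\pi)$, arranged in the order of the edges $e$. So two paths with the same start node have nested intervals if one is a prefix of the other, and disjoint intervals otherwise.

Only light edges contribute to $a(\pi)$. If $\pi$ is a solid path, possibly followed by one more edge, each endpoint of $I(\pi)$ is therefore a sum of at most $\log z+2$ terms. Each term is a product of at most two numbers in $[0,1]$ that we can approximate to $\cO(w)$ places. Hence we can compute the endpoints, and the midpoint, with error less than $\frac1{8z}$ in $\tO(1)$ time.

\begin{lemma}\label{lem:address}
Let $K=2^{\lceil\log z\rceil+1}$. There is a deterministic $\tO(1)$-time procedure $\dec(v,j)$, for nodes $v$ and integers $j\in[0,K)$, that returns either $\bot$ or a maximal path starting at $v$. Every maximal path starting at $v$ is returned for exactly one $j$.
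\end{lemma}

\begin{proof}
For a maximal path $\pi$, compute the midpoint of $I(\pi)$ as above and round it to the nearest multiple $j(\pi)/K$ of $1/K$. Since $K\ge2z$, the total error is less than $\frac1{8z}+\frac1{4z}$. Since $I(\pi)$ has length at least $\frac1z$,
\begin{equation}\label{eq:margin}
j(\pi)/K\text{ lies in }I(\pi),\text{ at distance more than }\tfrac1{8z}\text{ from both endpoints.}
\end{equation}

Given $(v,j)$, set $\xi=j/K$, let $\pi$ be the empty path at $v$, and repeat the following two steps, using approximate endpoints in all comparisons.
\begin{enumerate}
\item Let $t^*$ be the largest integer such that $\pi^{+t^*}$ exists and is solid. By binary search, find the largest $t\le t^*$ such that $\xi$ is smaller than the right endpoint of $I(\pi^{+t})$. If $t=t^*$, stop with the candidate $\pi^{+t}$.
\item By binary search, find the last edge $e$ leaving the end of $\pi^{+t}$ such that the left endpoint of $I(\pi^{+t}e)$ is at most $\xi$. If $e$ is light and $\pi^{+t}e$ is solid, replace $\pi$ by $\pi^{+t}e$. Otherwise return $\bot$.
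\end{enumerate}
We also return $\bot$ if a search finds nothing. Solidity is tested exactly, so there are at most $\log z+1$ rounds, and any candidate is a maximal path. We return a candidate $\rho$ if $j(\rho)=j$, and $\bot$ otherwise. Thus no path is returned for two values of $j$.

It remains to show that $j=j(\rho)$ produces the candidate $\rho$, for every maximal path $\rho$ from $v$. We show by induction that $\pi$ is always a prefix of $\rho$. Suppose for now that the comparisons are exact. Let $t_0$ be the number of consecutive heavy edges that follow $\pi$ in $\rho$. Then $\xi\in I(\pi^{+t})$ for all $t\le t_0$.

If $\rho=\pi^{+t_0}$, then $t_0=t^*$ by maximality, and Step~1 yields $\rho$. Otherwise $\rho$ continues with a light edge $e$. The heavy edge at that node is at least as probable as $e$, so $t^*>t_0$. Also, $\xi\in I(\pi^{+t_0}e)$, and this interval lies to the right of $I(\pi^{+t})$ for every $t>t_0$. Step~1 therefore finds $t_0$, and Step~2 finds $e$.

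Finally, every number compared with $\xi$ in this run is an endpoint of some $I(\pi')$, where $\pi'$ is solid or is a one-edge extension of a proper prefix of $\rho$. In neither case is $\pi'$ a proper extension of $\rho$. So $I(\pi')$ contains $I(\rho)$ or is disjoint from it. By~\eqref{eq:margin}, its endpoints are more than $\frac1{8z}$ away from $\xi$, and the approximate comparisons agree with the exact ones.
\end{proof}

\begin{example}
Let $X$ have length $3$. Its first and third positions are \texttt{A} or \texttt{B} with probability $\frac12$ each. Its second position is \texttt{A}, \texttt{B}, or \texttt{C} with probabilities $\frac12,\frac14,\frac14$. Let \texttt{A} be heavy throughout, and let $z=8$, so that $K=16$. The first three maximal paths from node $0$ spell \texttt{AAA}, \texttt{AAB}, and \texttt{AB}. Their intervals are $[0,\frac18)$, $[\frac18,\frac14)$, and $[\frac14,\frac38)$, so they are returned for $j=1,3,5$. Their spans are $[0,3]$, $[3,3]$, and $[2,2]$. The pattern \texttt{AA} is a prefix of two of these labels, but it is charged to \texttt{AAA} only.
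\end{example}

\head{The Sorted List.}Let $D=\lceil\log n\rceil$. A \emph{dyadic interval} is an integer interval $[i2^h,(i+1)2^h)$ contained in $[0,2^D)$. Each possible path length lies in $D+1$ dyadic intervals. Each span is the disjoint union of the at most $2D+2$ inclusion-maximal dyadic intervals it contains, which we call its \emph{pieces}.

An \emph{item} is a pair $(\pi,J)$, where $\pi$ is a maximal path and $J$ is a piece of its span. If $\pi=\dec(v,j)$ and $J$ is the $r$-th piece, the \emph{address} of the item is $(v,j,r)$. We identify the possible triples with the integers in $[0,N)$, where $N=nK(2D+2)=\cO(nz\log n)$. An address is \emph{valid} if it belongs to an item. We order the items first by $J$, in any fixed way, then lexicographically by $\lab(\pi)$, and then by address. Testing an address for validity and comparing two valid addresses both take $\tO(1)$ time.

\begin{lemma}\label{lem:ranges}
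Let $P$ be a string of length $m$, where $0\le m<n$. For each dyadic interval $J$ containing $m$, the items $(\pi,J)$ such that $\lab(\pi)$ starts with $P$ are consecutive. Taken over all these $J$, the length-$m$ prefixes of their paths list every occurrence of $P$ exactly once.
\end{lemma}

\begin{proof}
Strings with a given prefix are consecutive in lexicographic order. If the span of $\pi$ contains $m$, then exactly one of its pieces contains $m$, and otherwise none does. The claim now follows from Lemma~\ref{lem:span}.
\end{proof}

\head{Exploiting Function Inversion.}The next lemma is not new. Its bounds follow from~\cite{BBM}, and the structure is a rainbow table~\cite{Oechslin} with pairwise independent column functions, as in~\cite{NS} (see also~\cite{DGYZ}). We prove it because Section~\ref{sec:build} needs the explicit structure.

\begin{lemma}\label{lem:invert}
Let $B\ge1$ be an integer and let $q$ be a prime with $8B^3\le q\le2^{\cO(w)}$. Let $\kappa:\Z_q\to\Z_q^2$ be computable in $\tO(1)$ time, with at most $2B$ preimages per value. There is a structure of $\cO(qw/B)$ words that lists $\kappa^{-1}(y)$, for any $y$, in $\tO(B^3)$ time. The random structure described in the proof works for all $y$ with high probability.
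\end{lemma}

\begin{proof}
Let $s=\lfloor q/(8B^2)\rfloor\ge B$. A \emph{table} has $s$ chains and $B$ columns. Choose $x_{1,1},\ldots,x_{s,1}\in\Z_q$ and affine maps $g_1,\ldots,g_{B-1}:\Z_q^2\to\Z_q$ uniformly and independently, and set
\[
x_{r,c+1}=g_c(\kappa(x_{r,c})).
\]
Each $g_c$ sends any two distinct arguments to independent uniform values. Two chains \emph{meet} in column $c$ if their elements in that column have the same value of $\kappa$. They then agree in all later columns. Chain $r$ is \emph{isolated} if it meets no other chain, or equivalently, if no other chain has the same \emph{endpoint} $\kappa(x_{r,B})$. The table stores the maps $g_c$ and the pairs $(\kappa(x_{r,B}),x_{r,1})$ of the isolated chains, sorted by endpoint. This takes $\cO(s)$ words.

Given $y$, we do the following for each column $c$. Apply $\kappa\circ g_c,\ldots,\kappa\circ g_{B-1}$ to $y$ in turn, and look up the result among the stored endpoints. At most one chain $r$ matches. If one does, recompute $x_{r,c}$ from $x_{r,1}$, and output it if $\kappa(x_{r,c})=y$. This takes $\tO(B^2)$ time over all columns. It finds every preimage of $y$ that lies on an isolated chain.

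Fix $x\in\Z_q$. Let $E_{r,c}$ be the event that $x_{r,c}=x$ and chain $r$ is isolated. We use two facts. First, $x_{r,c}$ is uniform conditioned on all earlier columns. Second, conditioned on the columns before $c'$, two chains that have not yet met have independent uniform elements in column $c'$. They therefore meet there with probability at most $2B/q$. For every $r'\ne r$ and every $c'$, these facts give
\[
\Pr[x_{r,c}=x\text{, and chains $r$ and $r'$ first meet in column }c']\le\frac1q\cdot\frac{2B}q.
\]
Indeed, if $c'\ne c$ we condition on the event in the earlier column. If $c'=c$, we need $x_{r,c}=x$ and $x_{r',c}\in\kappa^{-1}(\kappa(x))$. A union bound over $r'$ and $c'$ yields
\[
\Pr[E_{r,c}]\ge\frac1q\Bigl(1-\frac{2sB^2}q\Bigr)\ge\frac3{4q}.
\]
Two events $E_{r,c}$ and $E_{r',c}$ with $r\ne r'$ are disjoint. Two events in different columns hold together with probability at most $1/q^2$. Let $\mu=sB/q$, so that $\frac1{16B}\le\mu\le\frac1{8B}$. By the Bonferroni inequality, $x$ lies on an isolated chain with probability at least
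\[
\tfrac34\mu-\tfrac12\mu^2\ge\tfrac12\mu\ge\tfrac1{32B}.
\]

Take $\Theta(Bw)$ independent tables, with a large enough constant. By a union bound over $x$, with high probability every $x\in\Z_q$ lies on an isolated chain of some table. The total size is $\cO(Bws)=\cO(qw/B)$. A query searches all tables and removes duplicates.
\end{proof}

\begin{definition}
An \emph{implicit list} consists of addresses $[0,N)$, where $N\le2^{\cO(w)}$, and a total order on a subset of \emph{valid} addresses. Validity and order must be decidable in $\tO(1)$ time. A \emph{range} is a possibly empty interval of this order. It is given by a \emph{test} that tells whether a valid address lies before, inside, or after it.
\end{definition}

\begin{lemma}\label{lem:list}
For every implicit list and every $\tau\ge1$, there is a structure of $\cO(N/\tau)$ words that counts the $t$ addresses in a given range in $\tO(\tau^3)$ time and reports them in $\tO(\tau^3+\tau^2t)$ time. Here a test is counted as one step.
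\end{lemma}

\begin{proof}
Let $B=\lceil\tau w\rceil$. If $N<8B^3$, we store nothing and examine all addresses. Otherwise we cut the list into consecutive \emph{buckets} $0,\ldots,u$. Each bucket has fewer than $2B$ elements, and each bucket except the last has at least $B$. We store the prefix sums of the bucket sizes and the \emph{boundaries}, which are the first elements of buckets $1,\ldots,u$. The bucket number $b(x)$ of a valid address $x$ is found by binary search among the boundaries.

Take a prime $q\in[N,2N]$. For $x\in\Z_q$, let $\kappa(x)=(0,b(x))$ if $x$ is a valid address, and $\kappa(x)=(1,x)$ otherwise. By Lemma~\ref{lem:invert}, we can list any bucket in $\tO(B^3)$ time using $\cO(Nw/B)=\cO(N/\tau)$ words.

Given a range, we find by binary search the number $\alpha$ of boundaries before it and the number $\beta$ of boundaries before or inside it. The range is contained in buckets $\alpha,\ldots,\beta$, and it contains all of buckets $\alpha+1,\ldots,\beta-1$. We list the two \emph{outer} buckets $\alpha$ and $\beta$, which may coincide, and test their elements. For counting, the prefix sums give the contribution of the inner buckets. For reporting, we list the inner buckets. Each has at least $B$ elements, all in the range, so this costs $\tO(B^3\cdot t/B)=\tO(\tau^2t)$.
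\end{proof}

\head{Main Result.}We now combine the lemmas.

\begin{theorem}\label{thm:main}
For every weighted graph with $n$ nodes and size $R$, every threshold $\frac1z$, and every $\tau\ge1$, there is an index of $\cO(R+nz/\tau)$ words with the following worst-case guarantees. For any pattern of length $m$, it counts the occurrences in $\cO(m)+\tO(\tau^3)$ time and reports them in $\cO(m)+\tO(\tau^3+\tau^2\occ)$ time.
\end{theorem}

\begin{proof}
We store the graph, the values $\gamma(e)$, and the structure of Lemma~\ref{lem:heavy}, in $\cO(R)$ words. The items form an implicit list with $N=\cO(nz(D+1))$ addresses. We apply Lemma~\ref{lem:list} to it with parameter $\tau(D+1)$, which takes $\cO(nz/\tau)$ words.

If $m\ge n$, there is no occurrence. Otherwise we query the $D+1$ ranges of Lemma~\ref{lem:ranges}, whose sizes sum to $\occ$. A test decodes an address, compares the dyadic interval with $J$, and compares the label with $P$. By Lemma~\ref{lem:compare}, the tests of all these range queries cost $\cO(m)$ time in total plus $\tO(1)$ time each. Each occurrence is reported by its start node and its light edges.
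\end{proof}

\begin{corollary}\label{cor:linear}
A weighted string of length $n$ over a constant alphabet has an index of $\cO(n)$ words with worst-case query time $\cO(m)+\tO(z^3+z^2\occ)$.
\end{corollary}

\begin{proof}
Take $\tau=z$ in Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
The theorem is also useful for graphs without probabilities. Consider a labeled acyclic graph of out-degree at most two, such as a reference genome with biallelic variants. Give probability $\frac12$ to the edges that leave branching nodes and probability $1$ to the others, and set $z=\tau=2^k$. We obtain an index of $\cO(n)$ words for all paths that take at most $k$ branching decisions, whatever their length. Its query time is $\cO(m)+\tO(8^k+4^k\occ)$.
\end{example}

\section{Space-efficient Construction of the Index}\label{sec:build}

\noindent{\bf Main Idea.}~Sorting the items would take $\Theta(N)$ words. Instead, we sort a random sample and use it to find the buckets. The tables of Lemma~\ref{lem:invert} are then built one chain at a time. The stored bucket sizes allow a query to detect the unlikely event that the tables have missed an address.

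\begin{lemma}\label{lem:build}
The structure of Lemma~\ref{lem:list} can be built in $\tO(N)$ expected time and $\cO(N/\tau)$ working space. Its answers are always correct, and with high probability its time bounds hold for all ranges. With $\tO(N\tau)$ expected time and the same space, the time bounds hold with certainty.
\end{lemma}

\begin{proof}
Assume $N\ge8B^3$, since otherwise nothing is stored.

\emph{Buckets.} Draw $M=\Theta(Nw/B)$ addresses uniformly at random, and sort the distinct valid ones. Cut the list just before each of them, and call the resulting parts \emph{cells}. A fixed run of $B$ consecutive elements avoids the sample with probability $(1-B/N)^M\le e^{-MB/N}$. With a large enough constant in $M$, a union bound shows that with high probability no run avoids it. In that case every cell has at most $B$ elements.

We compute the cell sizes in one pass over the addresses, with one binary search for each valid address. If some cell has more than $B$ elements, we start again. Otherwise we merge the cells from left to right, closing a bucket as soon as it has at least $B$ elements. These buckets have the required sizes, and their boundaries belong to the sample. This phase takes $\tO(N)$ expected time and $\cO(M)=\cO(N/\tau)$ words.

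\emph{Tables.} We find $q$ by testing random integers in $[N,2N]$ with trial division. To build a table, we compute its $s$ endpoints one by one, sort them, and delete those that are repeated. This takes $\tO(sB)$ time and $\cO(s)$ words. All the tables together take $\tO(B^2s)=\tO(N)$ time.

\emph{Correctness.} Lemma~\ref{lem:invert} never outputs a false preimage. If it returns fewer addresses than the stored size of a bucket, we list that bucket by examining all addresses. With high probability this is never necessary, for any bucket.

\emph{Certification.} Split $\Z_q$ into $\cO(\tau)$ windows of $\lceil N/\tau\rceil$ elements. For each window, regenerate all stored chains and mark the elements of the window that they visit. If some element is left unmarked, rebuild the tables. One attempt takes $\tO(N\tau)$ time, and the expected number of attempts is constant.
\end{proof}

\head{Main Result.}The other components of the index are built in $\tO(R)$ time and $\cO(R)$ space. Applying Lemma~\ref{lem:build} to the list of items gives the following.

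\begin{theorem}\label{thm:build}
The index of Theorem~\ref{thm:main} can be built in $\tO(R+nz)$ expected time and $\cO(R+nz/\tau)$ working space. Its answers are always correct, and with high probability its time bounds hold for all patterns simultaneously. With $\tO(R+nz\tau)$ expected construction time and the same space, the time bounds hold with certainty.
\end{theorem}

\section{Faster Querying for Long Patterns}\label{sec:long}

In this section the input is a weighted string $X$ of length $n$ and size $R$.

\head{Main Idea.}As in sparse suffix trees~\cite{KU}, we index only every $\ell$-th node and try $\ell$ alignments of the pattern. As in~\cite{GLLPZ}, we read from a sampled node in both directions and intersect the two results. We split the probability budget between the two directions in $\cO(1+\log z)$ ways, which keeps the number of addresses per sampled node at $\tO(z)$.

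\begin{lemma}\label{lem:two}
Suppose that the valid addresses in $[0,N)$ form an implicit list under each of two orders. For every $\tau\ge1$, there is a structure of $\cO(N/\tau)$ words that, given one range of each order, reports the $t$ addresses lying in both in $\tO(\tau^3+\tau^2t)$ time. It can be built as in Lemma~\ref{lem:build}.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:list} to the first order. If it stores nothing, a query examines all addresses. Otherwise let $b(x)$ be the bucket number of $x$, and let $L=\lceil\log N\rceil+1$. We form a second implicit list from the pairs $(x,h)$, where $x$ is valid and $0\le h<L$. They are ordered by $h$, then by $\lfloor b(x)/2^h\rfloor$, and then by the second order on $x$. We apply Lemma~\ref{lem:list} to this list with parameter $\tau L$.

A query lists the two outer buckets of the first range and tests their elements against both ranges. The inner buckets split into $\cO(L)$ groups, each of the form $\{x:\lfloor b(x)/2^h\rfloor=i\}$. The elements of one group that lie in the second range form a range of the second list, and we report that range.
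\end{proof}

\head{Main Result.}The saving of Theorem~\ref{thm:main} multiplies with the saving due to long patterns.

\begin{theorem}\label{thm:long}
For every threshold $\frac1z$, every integer $\ell\in[1,n]$, and every $\tau\ge1$, the string $X$ has an index of $\cO(R+\frac{nz}{\ell\tau})$ words that reports the occurrences of any pattern of length $m\ge\ell$ in $\tO(m+\ell\tau^3+\tau^2\occ_{2z})$ worst-case time. It can be built within the same space in $\tO(R+nz/\ell)$ expected time. The index so built is always correct, and it meets the time bound for all patterns with high probability.
\end{theorem}

\begin{proof}
Call the nodes $0,\ell,2\ell,\ldots$ \emph{anchors}. The reverse of $X$ is a weighted string on the same nodes, and we use the items of both $X$ and its reverse. A \emph{double item} consists of an anchor $a$, an integer $k\in[0,\lceil\log z\rceil]$, and two items whose paths start at $a$:
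\begin{itemize}
\item an item $(\pi,J)$ of the reverse of $X$, for threshold $2^{-k}$;
\item an item $(\pi',J')$ of $X$, for threshold $2^k/(2z)$, which is at most $1$.
\end{itemize}
By Lemma~\ref{lem:address}, for fixed $a$ and $k$ there are $\cO(2^k\log n)\cdot\cO(z2^{-k}\log n)$ addresses. So there are $N=\tO(nz/\ell)$ addresses in total, each decodable in $\tO(1)$ time. We order the double items first by $(k,J,\lab(\pi))$ and second by $(J',\lab(\pi'))$, breaking ties by address. We apply Lemma~\ref{lem:two} with a parameter $\tO(\tau)$ large enough to make the size $\cO(\frac{nz}{\ell\tau})$. This gives the size and construction bounds.

Let $P$ have length $m\in[\ell,n]$. We ask one query for every $d\in[0,\ell)$, every $k$, and all dyadic intervals $J\ni d$ and $J'\ni m-d$. The first range consists of the double items with these $k$ and $J$ such that $\lab(\pi)$ starts with the reverse of $P[1\dd d]$. The second consists of those with this $J'$ such that $\lab(\pi')$ starts with $P[d+1\dd m]$. There are $\tO(\ell)$ queries.

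For an anchor $a$, let $p_-$ be the probability of $P[1\dd d]$ ending at node $a$, and let $p_+$ be the probability of $P[d+1\dd m]$ starting at node $a$. By Lemma~\ref{lem:ranges}, the queries for fixed $d$ and $k$ return exactly one double item for each anchor with
\[
p_-\ge2^{-k}\qquad\text{and}\qquad p_+\ge2^k/(2z),
\]
and nothing else. Such an anchor gives an occurrence for threshold $\frac1{2z}$ that starts at node $a-d$. This start node determines $a$ and $d$, so $\tO(\occ_{2z})$ double items are returned in total. For each of them we compute $p_-$ and $p_+$ from the two paths. We output position $a-d+1$ if $p_-p_+\ge\frac1z$ and $k=\lceil\log(1/p_-)\rceil$. No position is output twice.

Conversely, consider an occurrence for threshold $\frac1z$. Its first $\ell$ nodes include exactly one anchor $a$, at some offset $d\in[0,\ell)$. Let $k=\lceil\log(1/p_-)\rceil$, which lies in $[0,\lceil\log z\rceil]$. Then $2^{-k}\le p_-<2^{1-k}$, and so $p_+\ge1/(zp_-)>2^k/(2z)$. Hence the occurrence is output.

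It remains to implement the tests, which now involve many suffixes of $P$. Let $H=H_0$ be the heavy string of $X$. We store its suffix tree and compute the matching statistics of $P$ in $\tO(m)$ time~\cite{Gusfield}. For each suffix $P'$ of $P$, they give a suffix $H'$ of $H$ that maximizes $\lcp(P',H')$. For any other suffix $H''$ of $H$,
\[
\lcp(P',H'')=\min\{\lcp(P',H'),\lcp(H',H'')\}.
\]
A label consists of $\tO(1)$ fragments of $H$ and single letters, so it can be compared with any suffix of $P$ in $\tO(1)$ time. The reversed strings are treated in the same way. Lemma~\ref{lem:two} now gives the query bound.
\end{proof}

Neither the pattern length nor the threshold has to be fixed in advance.

\begin{corollary}\label{cor:all}
For every $Z\in[1,n]$, the string $X$ has an index of $\cO(R)$ words that, given any pattern of length $m\ge1$ and any $z\in[1,Z]$, reports the occurrences for threshold $\frac1z$ in time
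\[
\tO\Bigl(m+\frac{z^3}{m^2}+\Bigl(1+\frac{z^2}{m^2}\Bigr)\occ_{4z}\Bigr).
\]
It can be built in $\tO(R+nZ)$ expected time and $\cO(R)$ space, with the guarantees of Theorem~\ref{thm:long}.
\end{corollary}

\begin{proof}
Consider all pairs $(\ell,y)$ of powers of two with $\ell\le n$ and $y<2Z$. Let $\Lambda=\cO(\log^2n)$ be their number. For each pair, we apply Theorem~\ref{thm:long} with threshold $\frac1y$ and $\tau=\Lambda\max\{1,y/\ell\}$. The $\cO(R)$-word components are shared, and each pair adds $\cO(n/\Lambda)$ words. A query with $m\le n$ uses the pair with $\ell\le m<2\ell$ and $z\le y<2z$, and it discards the positions whose probability is below $\frac1z$. We have $\ell\tau^3=\tO(m+z^3/m^2)$, $\tau^2=\tO(1+z^2/m^2)$, and $\occ_{2y}\le\occ_{4z}$.
\end{proof}

\section{Related Work}\label{sec:related}

Iliopoulos et al.~\cite{IMPPTT} introduced Weighted Indexing, with an index whose size is exponential in $z$. Amir et al.~\cite{ACIKZ} reduced the size to $\cO(nz^2\log z)$, and Barton et al.~\cite{BKPR,BKLPR} reduced it to $\cO(nz)$. An array-based version is given in~\cite{CILP}. Indexes that accept the threshold at query time were studied in~\cite{BPTS,BKLPR}. The recent index of Bals et al.~\cite{BCLPV} for aggregate queries on weighted strings also uses $\cO(nz)$ space. Gabory et al.~\cite{GLLPZ} went below this bound for long patterns. Extending a solid factor by the heavy string, as in Lemma~\ref{lem:span}, goes back to~\cite{BKPR}. Lemma~\ref{lem:address} can be viewed as a random-access counterpart of the $z$-estimation of~\cite{BKLPR}, which also assigns $\cO(z)$ strings to each position in proportion to their probabilities. For variation graphs, the path indexes of~\cite{SVM,Siren} make combinations of variants explicit, and their size can grow exponentially with the number of variants on a path.

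Function inversion with preprocessing is due to Hellman~\cite{Hellman}. Fiat and Naor~\cite{FN} showed that any function on $N$ points can be inverted with $\tO(N/\tau)$ words in $\tO(\tau^3)$ time. It has since been applied to substring search~\cite{CK}, gapped string indexing~\cite{BGLPRS}, and approximate nearest neighbors~\cite{McCauley}. Aronov et al.~\cite{ACDI} use it for range searching in implicit sets of points with coordinates of polylogarithmically many bits, whereas our keys are strings of length up to $n$. Bibbens et al.~\cite{BBM} truncate a search tree for mismatch queries and recover its leaves by inversion. Lemma~\ref{lem:list} follows the same strategy for a sorted list, and the exponents $3$ and $2$ in our bounds arise as they do in theirs. Dinur et al.~\cite{DGYZ} study the reporting of all preimages in general. None of these results, as far as we know, has been applied to uncertain strings or graphs.

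\section{Discussion: Limitations and Future Work}\label{sec:disc}

Our query time is not optimal, and the linear-size index improves on a scan only for $z$ up to about $n^{1/3}$. We have not implemented the index. For practical values of $z$, a small $\tau$ is likely to be the useful choice.

There is a barrier to improving the exponent $3$ in full generality. Apart from read-only access to the edge arrays, including the values $\gamma(e)$, the index of Theorem~\ref{thm:main} uses $\cO(n+nz/\tau)$ words, and it finds one occurrence in $\cO(m)+\tO(\tau^3)$ time. Any index of this kind inverts functions, by a reduction in the spirit of~\cite{CK}. Let $z$ be a power of two, let $N=nz$, and let $f:[N]\to[N]$. Take $n$ nodes, each joined to a common sink by $z$ edges of probability $\frac1z$, and label the $x$-th edge with $f(x)$. Reading an edge costs one evaluation of $f$, and the occurrences of the one-letter pattern $y$ are the preimages of $y$. By Yao's bound~\cite{Yao}, an index of $S$ words with query time $T$ must satisfy $ST=\widetilde\Omega(N)$. So for $\tau\le z$, our size bound forces $T=\widetilde\Omega(\tau)$. Achieving $T=\tO(\tau^{3-\varepsilon})$ throughout this range would improve the Fiat--Naor trade-off by a polynomial factor, which for $\tau\le N^{1/4}$ is an open problem~\cite{GGPS,NS}.

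This argument needs a large alphabet, and it says nothing about an index that may store a copy of the whole input. We prove no lower bound for Corollary~\ref{cor:linear}. It is open whether $\cO(n)$ words suffice for $\tO(m+z(1+\occ))$ query time over a constant alphabet. It is also open whether the dependence on $\occ_{2z}$ in Theorem~\ref{thm:long} can be replaced by a dependence on $\occ$.

\end{document}
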